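\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\title{Free Mackey functors, fracture cubes and a short proof of the generalized Arone-Ching theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\mb}{\mathbf}
\newcommand{\mc}{\mathcal}
\newcommand{\mf}{\mathfrak}
\newcommand{\iy}{\infty}
\newcommand{\ot}{\otimes}
\newcommand{\inc}{\subseteq}
\newcommand{\Mack}{\mathbf{Mack}}
\newcommand{\CMon}{\mathbf{CMon}}
\newcommand{\Su}{\mathbb{P}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator*{\colim}{colim}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rec}[thm]{Recollection}
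\newtheorem{rem}[thm]{Remark}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Glasman's reconstruction theorem for Mackey functors on an epiorbital category, which generalizes theorems of Abram and Kriz on $G$-spectra and of Arone and Ching on $n$-excisive functors. Everything needed about Mackey functors is deduced from one count: a space of spans is the free commutative monoid on the spans with connected apex. The reconstruction theorem for an arbitrary stable $\iy$-category stratified along a finite poset is proved on a single cube, and comonadicity follows because that cube is finite.
\end{abstract}

\section{Introduction}

The geometric fixed points of a genuine $G$-spectrum $E$ are what remains of its fixed points once the transfers have been divided out. For $G = C_p$, this slogan is the cofiber sequence
\[E_{hG} \to E^G \to \Phi^G E,\]
and $E$ can be rebuilt from its underlying spectrum with $G$-action, the spectrum $\Phi^G E$ and a gluing map $\Phi^G E \to E^{tG}$. A $2$-excisive functor on spectra is rebuilt from its derivatives in the same way. Abram and Kriz \cite{AK} extended the first description to finite abelian groups, and Arone and Ching \cite{AC} extended the second to $n$-excisive functors.

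Glasman \cite{Gla15} found the common generalization. It concerns the $\iy$-category $\Mack(\mc{M})$ of Mackey functors on an \emph{epiorbital} category $\mc{M}$, which models $G$-spectra when $\mc{M}$ is the orbit category \cite{GM, Bar}, and reduced finitary $n$-excisive functors when $\mc{M}$ is a category of finite sets and surjections \cite{Gla16}. He proves that $\Mack(\mc{M})$ is stratified, with one stratum of objects with $\Aut(X)$-action for each isomorphism class $X$; that every stable $\iy$-category stratified along a finite poset is equivalent to a category of gluing diagrams between its strata; and that the geometric fixed point functors are jointly comonadic. We'll prove these statements with no added hypotheses.

The original argument has four substantial parts: the identification of a Burnside category with a Lawvere theory \cite[Appendix A]{Gla15}, a simplicial analysis of the factorizations of a span \cite[Appendix B]{Gla15}, two inductions through a tower of auxiliary posets, and a further induction on a cobar construction. Our main simplification concerns the first two. The summands of an object with $n$ summands can be numbered in exactly one way up to the action of $\Sigma_n$, and this determines the values of the free Mackey functors. Once those values are known, the opening slogan can be checked by a colimit over $\mc{M}$ itself, so the composite of two general spans never has to be examined. In place of the tower of posets we use one cube, and the cobar construction isn't needed.

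Several of the ingredients have a history. The count is a form of the Segal-tom Dieck splitting; compare \cite[Appendix A]{Bar}. Testing on corepresentables and sorting spans by their apex are ideas from \cite[Appendix B]{Gla15}, and a colimit of transfers close to ours is sketched in \cite[Lemma 2.28]{Gla15}. For finite groups, geometric fixed points of Mackey functors are also treated by Kaledin \cite{Kal} and in \cite[Appendix A]{CMNN}, while for general $\mc{M}$ recent work such as \cite{BHK} relies on Glasman's cofiber sequence.

For the abstract reconstruction theorem, the closest precedent is the work of Antol\'in-Camarena and Barthel \cite[\S\S 3--4]{ACB} on a totally ordered family of localizations of spectra. The cube and the analysis of its edges are theirs, and our proof is a condensation of theirs: we analyze the edges only once, and the formal Proposition \ref{prop:source} takes the place of their recursive comparison of two cubes. Versions of the theorem in terms of lax limits are due to Ayala, Mazel-Gee and Rozenblyum \cite{AMR}, Shah \cite{Sha}, Haeussler Albi \cite{Hae}, and Dyckerhoff, Heine, Schneider and Tolmachov \cite{DHST}. Like us, the last of these recognize complete gluing diagrams as (co)limit diagrams \cite[Theorem 3.10]{DHST}. We won't need lax limits, locally cocartesian fibrations or the classification of recollements.

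Section \ref{sec:mack} computes the free Mackey functors and derives the formula for geometric fixed points, Theorem \ref{thm:transfers}. Section \ref{sec:strat} stratifies $\Mack(\mc{M})$ and proves the reconstruction theorem, in general as Theorem \ref{thm:strat} and for Mackey functors as Corollary \ref{cor:main}. Section \ref{sec:comonad} deduces comonadicity. We don't revisit the $K(n)$-local applications in \cite{Gla15}. References to that paper serve only to match up statements; none of its results is used in a proof.

\section{Free Mackey functors and geometric fixed points}\label{sec:mack}

Fix a stable $\iy$-category $\mb{C}$ with all small limits and colimits. For $c \in \mb{C}$ and a space $K$, we write $c \ot K$ for the colimit over $K$ of the constant diagram at $c$.

\begin{dfn}
For a small $\iy$-category $\mc{M}$, let $\mc{M}^\amalg$ be the $\iy$-category of finite coproducts of representable presheaves. We call $\mc{M}$ \emph{orbital} if $\mc{M}^\amalg$ has pullbacks. An \emph{epiorbital category} is an essentially finite ordinary category which has finite connected colimits and all of whose morphisms are epimorphisms.
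\end{dfn}

The examples to keep in mind are the transitive $G$-sets for a finite group $G$, and the nonempty sets of size at most $n$ with their surjections.

\begin{lem}\label{lem:eoc}
An epiorbital category is orbital, and its endomorphisms are invertible.
\end{lem}
\begin{proof}
Pullbacks of presheaves distribute over coproducts, so it's enough to treat a cospan in $\mc{M}$. Its category of cones is essentially finite and inherits finite connected colimits. In each component of that category the identity functor therefore has a colimit, which is a final object. The coproduct of these final objects is the pullback.

If $f$ is an endomorphism of $X$, then $g \mapsto gf$ is an injective self-map of the finite set $\mc{M}(X, X)$. So $f$ is an epimorphism with a left inverse, hence an isomorphism.
\end{proof}

\begin{rec}[{\cite[\S\S 3--4]{Bar}}]
Let $\mc{M}$ be orbital. The effective Burnside $\iy$-category $A(\mc{M})$ has the same objects as $\mc{M}^\amalg$, and its mapping space $A(X, W)$ is the space of spans $X \leftarrow Y \to W$. It is semiadditive, meaning that finite products and coproducts exist and agree; a functor preserving them is called \emph{additive}. The functor $\mc{M}^\amalg \to A(\mc{M})$ taking $f$ to the span $(\id, f)$ preserves finite coproducts, and through it $\mc{M}^\amalg$ acts on $A(X, -)$ by composition with the right leg. A functor $\mc{M}^\amalg \to \mc{N}^\amalg$ preserving pullbacks and finite coproducts induces an additive functor $A(\mc{M}) \to A(\mc{N})$.

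We write $\Mack(\mc{M})$ for the stable $\iy$-category of additive functors $A(\mc{M}) \to \mb{C}$. Its limits and colimits are objectwise. When a Mackey functor is viewed as a functor on $\mc{M}$, it is always covariant, and its structure maps are called \emph{transfers}.
\end{rec}

The next lemma supplies our adjoints. It is \cite[Lemma 2.20]{Gla15}, and we give a compressed form of the same argument.

\begin{lem}\label{lem:kan}
Left and right Kan extension along an additive functor $\phi : \mb{A} \to \mb{A}'$ of small semiadditive $\iy$-categories preserve additivity of $\mb{C}$-valued functors.
\end{lem}
\begin{proof}
For $X \in \mb{A}'$, the comma category $\mb{A}_{/X}$ has an initial object, so is weakly contractible. The functor $\oplus : \mb{A}_{/X} \times \mb{A}_{/Y} \to \mb{A}_{/X \oplus Y}$ is right adjoint to the pair of projections, so is cofinal. For additive $F$ this gives
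\[\phi_! F(X \oplus Y) \simeq \colim_{(Z, Z') \in \mb{A}_{/X} \times \mb{A}_{/Y}} F(Z) \oplus F(Z') \simeq \phi_! F(X) \oplus \phi_! F(Y),\]
and $\phi_! F(0) \simeq \colim_{\mb{A}} F \simeq F(0) \simeq 0$. Right Kan extension is dual.
\end{proof}

Let $K(X, W) \inc A(X, W)$ be the union of the components of those spans whose apex lies in $\mc{M}$. Projection to the left leg shows that, naturally in $W \in \mc{M}$,
\begin{equation}\label{eq:K}
K(X, W) \simeq \colim_{(Y \to X) \in (\mc{M}_{/X})^\sim} \mc{M}(Y, W),
\end{equation}
where $(-)^\sim$ is the maximal subgroupoid. Here is the count on which this section rests.

\begin{lem}\label{lem:count}
$A(X, W)$ is the free commutative monoid on the space $K(X, W)$.
\end{lem}
\begin{proof}
Write $K = K(X, W)$. The free commutative monoid on $K$ is $\coprod_n (K^n)_{h\Sigma_n}$ \cite[Example 3.1.3.14]{HA}, and it maps to $A(X, W)$ by $n$-fold addition. This addition is, $\Sigma_n$-equivariantly, the map
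\[A(X, W)^n \simeq A(X, W^{\amalg n}) \to A(X, W)\]
induced by the fold map. Its fiber over $X \leftarrow Y \to W$ is the space of lifts of $Y \to W$ to $W^{\amalg n}$, which is the set of labellings of the summands of $Y$ by elements of $\{1, \dots, n\}$. A labelling lies in $K^n$ just when each label is used exactly once. So the fiber of $K^n \to A(X, W)$ is a $\Sigma_n$-torsor if $Y$ has $n$ summands, and is empty otherwise. Hence $\coprod_n (K^n)_{h\Sigma_n} \to A(X, W)$ has contractible fibers.
\end{proof}

\begin{prop}\label{prop:free}
Evaluation at $X \in \mc{M}^\amalg$ has a left adjoint $P_X : \mb{C} \to \Mack(\mc{M})$. Letting spans act on the unit $c \to (P_X c)(X)$ gives an equivalence
\[c \ot K(X, W) \simeq (P_X c)(W),\]
natural in $W \in \mc{M}^\amalg$. The objects $P_X c$, for $X \in \mc{M}$ and $c \in \mb{C}$, generate $\Mack(\mc{M})$ under colimits.
\end{prop}
\begin{proof}
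Recall that on a semiadditive $\iy$-category, the finite-product-preserving functors to commutative monoids and those to spaces form equivalent $\iy$-categories, via the forgetful functor \cite[Corollary 2.5]{GGN}. In particular we have $\Map(c, -) : \mb{C} \to \CMon$. Its left adjoint $c \boxtimes -$ is defined on the free monoid on a space $K$, with value $c \ot K$. It is therefore defined everywhere, as free monoids generate $\CMon$ under colimits.

Put $P_X c = c \boxtimes A(X, -)$. Maps from it to a Mackey functor $E$ are maps $A(X, -) \to \Map(c, E(-))$, and by the equivalence just recalled and Yoneda's lemma, these are maps $c \to E(X)$. The formula for $(P_X c)(W)$ is $c \boxtimes -$ applied to Lemma \ref{lem:count}. Finally, the evaluations at objects of $\mc{M}$ are jointly conservative and preserve colimits. So each Mackey functor is the colimit of its bar resolution, whose terms are coproducts of objects $P_X c$.
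\end{proof}

This immediately gives what is needed from \cite[Appendix A]{Gla15}.

\begin{cor}\label{cor:groupoid}
If $\mc{G}$ is a groupoid, the restriction $\rho : \Mack(\mc{G}) \to \Fun(\mc{G}, \mb{C})$ is an equivalence.
\end{cor}
\begin{proof}
A left adjoint $\lambda$ is defined on $c \ot \mc{G}(X, -)$, with value $P_X c$, and the unit there is an equivalence because $K(X, W) \simeq \mc{G}(X, W)$. These functors generate $\Fun(\mc{G}, \mb{C})$ under colimits, and $\rho$ preserves colimits. So $\lambda$ is defined everywhere and its unit is an equivalence. Since $\rho$ is conservative, so is the counit.
\end{proof}

\begin{dfn}
Let $\mc{M}$ be orbital, and divide its objects between two full subcategories $\mc{N}$ and $\mc{T}$ so that there are no maps from $\mc{N}$ to $\mc{T}$. We say that $\mc{N}$ is \emph{downwardly closed} and $\mc{T}$ is \emph{upwardly closed}.

Deleting the summands that lie in $\mc{T}$ gives a right adjoint $j : \mc{M}^\amalg \to \mc{N}^\amalg$ to the inclusion. Thus $\mc{N}$ is orbital, and $j$ preserves pullbacks as well as finite coproducts. Left Kan extension and restriction along $A(j)$ form an adjunction
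\[\Phi^\mc{N} : \Mack(\mc{M}) \rightleftarrows \Mack(\mc{N}) : \Xi^\mc{N}.\]
An object mapping to an object of $\mc{T}^\amalg$ lies in $\mc{T}^\amalg$. Thus $\mc{T}$ is orbital too, and $A(\mc{T})$ is a full subcategory of $A(\mc{M})$. We write $\Pi^\mc{T}$ for restriction to it and $\Gamma^\mc{T}$ for left Kan extension from it.
\end{dfn}

\begin{thm}\label{thm:transfers}
For $E \in \Mack(\mc{M})$ and $W \in \mc{M}$, the transfers and the unit form a cofiber sequence
\[\colim_{(Z \to W) \in \mc{T}_{/W}} E(Z) \to E(W) \to (\Xi^\mc{N} \Phi^\mc{N} E)(W).\]
\end{thm}
\begin{proof}
The composite factors naturally through $\colim_Z (\Xi^\mc{N} \Phi^\mc{N} E)(Z) \simeq 0$, which provides the nullhomotopy. All three terms preserve colimits in $E$, so we may take $E = P_X c$. Sorting spans according to where the apex lies, we have
\[E(W) \simeq \bigl(c \ot K_\mc{T}(X, W)\bigr) \oplus \bigl(c \ot K_\mc{N}(X, W)\bigr).\]
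It suffices to show that the first map is the inclusion of the first summand, and that the second map restricts to an equivalence on the second summand.

The space $\colim_{Z \in \mc{T}_{/W}} \mc{M}(Y, Z)$ is empty for $Y \in \mc{N}$. For $Y \in \mc{T}$ it is $\mc{M}(Y, W)$, because the presheaf $\mc{M}(-, W)|_\mc{T}$ is the colimit of the representables over it. So \eqref{eq:K} gives $\colim_Z K(X, Z) \simeq K_\mc{T}(X, W)$, which is the first claim.

By adjunction $\Phi^\mc{N} P_X c \simeq P_{jX} c$, and on the second summand the unit is induced by $j : K_\mc{N}(X, W) \to K(jX, jW)$, the target being formed in $\mc{N}$. This is an equivalence, since maps from $Y \in \mc{N}$ to $X$ and $W$ are the same as maps from $Y$ to $jX$ and $jW$.
\end{proof}

The results that rest on \cite[Appendix B]{Gla15}, namely Theorem 2.32 and Corollary 2.33 there, are now formal.

\begin{cor}\label{cor:support}
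$\Xi^\mc{N}$ is an equivalence onto the full subcategory of Mackey functors vanishing on $\mc{T}$, and there is a cofiber sequence $\Gamma^\mc{T} \Pi^\mc{T} \to \id \to \Xi^\mc{N} \Phi^\mc{N}$.
\end{cor}
\begin{proof}
By Theorem \ref{thm:transfers}, the unit is an equivalence at every $E$ vanishing on $\mc{T}$, and in particular on the image of $\Xi^\mc{N}$. As $\Xi^\mc{N}$ is conservative, the counit is an equivalence as well. This proves the first statement. The cofiber of $\Gamma^\mc{T} \Pi^\mc{T} E \to E$ vanishes on $\mc{T}$, and $\Gamma^\mc{T} \Pi^\mc{T} E$ is left orthogonal to everything that does. So this cofiber is the reflection $\Xi^\mc{N} \Phi^\mc{N} E$.
\end{proof}

From now on $\mc{M}$ is epiorbital. By Lemma \ref{lem:eoc}, its isomorphism classes form a finite poset $\mc{P}_\mc{M}$, in which $X \geq Y$ when there is a map $X \to Y$. We identify subsets of $\mc{P}_\mc{M}$ with full subcategories of $\mc{M}$.

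\begin{dfn}
For a subset $I$ of a poset, let $I_+$ and $I_-$ be its upward and downward closures. We call $I$ an \emph{interval} if $I = I_+ \cap I_-$. An interval $I \inc \mc{P}_\mc{M}$ is upwardly closed in $I_-$, so we may define
\[D^I = \Pi^I \Phi^{I_-} : \Mack(\mc{M}) \to \Mack(I).\]
Its right adjoint $R^I$ is right Kan extension along $A(I) \inc A(I_-)$ followed by $\Xi^{I_-}$, and is fully faithful because both of these are. When $I = \{X\}$, Corollary \ref{cor:groupoid} lets us write the adjunction as
\[D^X : \Mack(\mc{M}) \rightleftarrows \Fun(B\Aut(X), \mb{C}) : R^X.\]
The object $D^X E$ is the \emph{geometric fixed point object}, or \emph{Taylor coefficient}, of $E$ at $X$.
\end{dfn}

\begin{lem}\label{lem:top}
If $X \in I$ and $E(Z) \simeq 0$ for all $Z > X$, then $(D^I E)(X) \simeq E(X)$. In particular, $D^I$ kills every Mackey functor vanishing on $I_+$.
\end{lem}
\begin{proof}
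Apply Theorem \ref{thm:transfers} with $\mc{N} = I_-$ and $W = X$. Every $Z$ in the colimit satisfies $Z > X$.
\end{proof}

\section{Stratified categories and fracture cubes}\label{sec:strat}

Let $\mb{B}$ be any stable $\iy$-category and $\mc{P}$ any finite poset. For subsets $I$ and $J$ of $\mc{P}$, write $I \prec J$ if there are no $i \in I$ and $j \in J$ with $i \geq j$.

\begin{dfn}[{\cite[Definition 3.5]{Gla15}}]
A \emph{stratification} $\mf{S}$ of $\mb{B}$ along $\mc{P}$ is an inclusion-preserving assignment of a reflective stable subcategory $\mf{S}(I) \inc \mb{B}$, with localization functor $\mc{L}_I$, to each interval $I$, such that
\begin{enumerate}[(1)]
\item $\mf{S}(\mc{P}) = \mb{B}$;
\item $\mc{L}_{I_1} \mc{L}_{I_2} \simeq 0$ whenever $I_2 \prec I_1$;
\item $\mc{L}_{I_1}$ and $\mc{L}_{I_2}$ are jointly conservative on $\mf{S}(I)$ whenever $I = I_1 \amalg I_2$.
\end{enumerate}
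We abbreviate $\mf{S}(\{p\})$ and $\mc{L}_{\{p\}}$ to $\mf{S}(p)$ and $\mc{L}_p$.
\end{dfn}

\begin{lem}\label{lem:points}
We have $\mc{L}_q \mc{L}_p \simeq 0$ unless $q \leq p$, and the $\mc{L}_p$ are jointly conservative.
\end{lem}
\begin{proof}
The first statement is a case of (2). If $\mc{L}_p E \simeq 0$ for all $p$, then $\mc{L}_I E \simeq 0$ for every interval $I$, by induction on its size: use (2) for the empty interval, and otherwise split off a maximal element and apply (3) to $\mc{L}_I E$. Now use (1).
\end{proof}

Following \cite[Definition 3.17]{Gla15}, let $\mf{S}_\mc{M}(I) \inc \Mack(\mc{M})$ consist of the Mackey functors which vanish outside $I_-$ and are right Kan extended from $A(I_+)$.

\begin{prop}\label{prop:mackstrat}
$\mf{S}_\mc{M}$ is a stratification along $\mc{P}_\mc{M}$, with $\mc{L}_I \simeq R^I D^I$.
\end{prop}
\begin{proof}
The local objects of an exact localization are those right orthogonal to its kernel. So an object $E$ vanishing outside $I_-$ lies in $\mf{S}_\mc{M}(I)$ just when it is right orthogonal to the functors vanishing on $I_+$. Likewise, by Corollary \ref{cor:support}, it lies in the image of $R^I$ just when it is right orthogonal to the functors vanishing both on $I$ and outside $I_-$. The second class is contained in the first, and the reflection $\Xi^{I_-} \Phi^{I_-}$ carries the first into the second by Lemma \ref{lem:top}. Hence $\mf{S}_\mc{M}(I)$ is the image of $R^I$.

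It's clear that $\mf{S}_\mc{M}$ preserves inclusions and satisfies (1). If $I_2 \prec I_1$, then $(I_2)_-$ misses $(I_1)_+$, so Lemma \ref{lem:top} gives (2). For (3), a nonzero $E \in \mf{S}_\mc{M}(I)$ has nonzero restriction to $I$; choose $X$ maximal among the elements of $I$ with $E(X) \not\simeq 0$. Any $Z > X$ is either in $I$ or outside $I_-$, so $E(Z) \simeq 0$. By Lemma \ref{lem:top}, $D^{I_k} E \not\simeq 0$ for the $I_k$ containing $X$.
\end{proof}

We return to a general stratification. Let $2^\mc{P}$ be the cube of subsets of $\mc{P}$, with an arrow $T \to T'$ when $T \inc T'$, and let $\Su(\mc{P})$ be the full subcategory of nonempty subsets.

\begin{dfn}
$\mb{B}^\mf{S} \inc \Fun(\Su(\mc{P}), \mb{B})$ is the full subcategory of those $F$ for which
\begin{enumerate}[(a)]
\item $F(T) \in \mf{S}(t)$ for every minimal element $t$ of $T$, and
\item $F(T) \to F(T \cup \{p\})$ is an $\mc{L}_p$-localization whenever $\{p\} \prec T$.
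\end{enumerate}
\end{dfn}

We can now state the reconstruction theorem, \cite[Theorem 3.21]{Gla15}.

\begin{thm}\label{thm:strat}
The functor $\lim : \mb{B}^\mf{S} \to \mb{B}$ is an equivalence.
\end{thm}

To prove it, list the elements of $\mc{P}$ so that $p$ precedes $q$ whenever $p < q$. We'll always write a subset $T = \{t_1, \dots, t_k\}$ in this order.

\begin{dfn}
An edge $T \to T \cup \{p\}$ of $2^\mc{P}$ is \emph{leading} if $p$ precedes every element of $T$; here $T$ may be empty. A \emph{fracture cube} is a functor $2^\mc{P} \to \mb{B}$ taking each leading edge $T \to T \cup \{p\}$ to an $\mc{L}_p$-localization.
\end{dfn}

\begin{prop}\label{prop:source}
Evaluation at $\emptyset$ is an equivalence from the full subcategory of fracture cubes to $\mb{B}$.
\end{prop}
\begin{proof}
This holds for any finite list of localizations. For a localization $L$ of any $\iy$-category, the source functor on localization arrows is essentially surjective, and it is fully faithful because
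\[\Map(x, y) \times_{\Map(x, Ly)} \Map(Lx, Ly) \simeq \Map(x, y).\]
If $p$ is first in the list, a fracture cube on $\mc{P}$ is exactly an objectwise $\mc{L}_p$-localization arrow whose source is a fracture cube on $\mc{P} \setminus \{p\}$. So we may delete the elements of the list one at a time.
\end{proof}

\begin{prop}\label{prop:cartesian}
A cube $F : 2^\mc{P} \to \mb{B}$ is a fracture cube if and only if it is a limit diagram and its restriction $F^\circ$ to $\Su(\mc{P})$ lies in $\mb{B}^\mf{S}$.
\end{prop}
\begin{proof}
Either condition implies that $F(\{p\}) \in \mf{S}(p)$ for all $p$ and that the leading edges with nonempty source go to localizations, so assume this much. Then for nonempty $T$,
\begin{equation}\label{eq:vertex}
F(T) \simeq \mc{L}_{t_1} \cdots \mc{L}_{t_k} F(\{t_k\}).
\end{equation}
We claim that
\begin{equation}\label{eq:edge}
\mc{L}_p \text{ inverts } F(T) \to F(T \cup \{p\}) \text{ for all nonempty } T \text{ and all } p \notin T.
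\end{equation}
For a leading edge this is clear. Otherwise $t_1$ precedes $p$, and both ends lie in $\mf{S}(t_1)$, which $\mc{L}_p$ kills.

It follows that $F^\circ \in \mb{B}^\mf{S}$. Indeed, $F(T) \in \mf{S}(t_1)$, and if some later $t_i$ is also minimal in $T$, then $\mc{L}_{t_{i-1}} \mc{L}_{t_i} \simeq 0$, so $F(T) \simeq 0$ by \eqref{eq:vertex}. This is (a), and (b) follows from (a) and \eqref{eq:edge}.

It remains to show that $F$ is a limit diagram just when the edges out of $\emptyset$ go to localizations. By \eqref{eq:edge}, $\mc{L}_p F^\circ$ factors through the reflection $T \mapsto T \cup \{p\}$ of $\Su(\mc{P})$ onto the subsets containing $p$. This reflection is a left adjoint, hence coinitial, and its target has initial object $\{p\}$. Since $\mc{L}_p$ is exact, the projection
\[\mc{L}_p \lim F^\circ \to \mc{L}_p F(\{p\}) \simeq F(\{p\})\]
is therefore an equivalence. So $\mc{L}_p$ inverts $F(\emptyset) \to \lim F^\circ$ if and only if $F(\emptyset) \to F(\{p\})$ is an $\mc{L}_p$-localization. As the $\mc{L}_p$ are jointly conservative, we're done.
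\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:strat}]
Restriction is an equivalence from the cubes which are limit diagrams to $\Fun(\Su(\mc{P}), \mb{B})$ \cite[Proposition 4.3.2.15]{HTT}. By Proposition \ref{prop:cartesian}, adjoining the limit is thus an equivalence from $\mb{B}^\mf{S}$ to the fracture cubes. Compose with the equivalence of Proposition \ref{prop:source}.
\end{proof}

Together with Proposition \ref{prop:mackstrat}, this gives the common generalization of the theorems of Abram-Kriz and Arone-Ching.

\begin{cor}\label{cor:main}
For an epiorbital category $\mc{M}$, there is an equivalence
\[\Mack(\mc{M}) \simeq \Mack(\mc{M})^{\mf{S}_\mc{M}}.\]
The stratum at $X$ is $\Fun(B\Aut(X), \mb{C})$, embedded by $R^X$. The diagram attached to $E$ has value $R^{X_1} D^{X_1} \cdots R^{X_k} D^{X_k} E$ on a chain $X_1 < \dots < X_k$, and is zero on subsets which are not chains. \qed
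\end{cor}

\begin{exa}
Let $\mc{M}$ be the orbit category of $G = C_p$, so that $\mc{P}_\mc{M} = \{G/G < G/e\}$. With $\mc{T} = \{G/e\}$ and $W = G/G$ we have $\mc{T}_{/W} \simeq BG$, and Theorem \ref{thm:transfers} is the cofiber sequence with which we began. The punctured cube is a cospan with one leg a localization. It amounts to an object $E_1$ with $G$-action, an object $E_0$, and a map $E_0 \to D^{G/G} R^{G/e} E_1$. The target is the Tate construction $E_1^{tG}$, as in \cite[Example 3.29]{Gla15}.
\end{exa}

\begin{rem}
The proof of Theorem \ref{thm:strat} uses only Lemma \ref{lem:points} and the fact that the $\mc{L}_p$ preserve finite limits. With ``final object'' in place of $0$, it applies equally to left exact localizations of any $\iy$-category with finite limits.
\end{rem}

\section{Comonadicity}\label{sec:comonad}

The fracture cube writes the identity functor as a finite limit of functors that factor through the strata. As in Mathew's theory of descendable algebras \cite[\S 3]{Mat}, this finiteness forces comonadicity.

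\begin{thm}\label{thm:comonad}
If $\mb{B}$ is stratified along a finite poset $\mc{P}$, then the functor $D = (\mc{L}_p)_p : \mb{B} \to \prod_p \mf{S}(p)$ is comonadic.
\end{thm}
\begin{proof}
$D$ is left adjoint to the direct sum functor, and it is conservative by Lemma \ref{lem:points}. By the Barr-Beck-Lurie theorem \cite[Theorem 4.7.3.5]{HA}, it remains to show that if $E^\bullet$ is a cosimplicial object with $DE^\bullet$ split, then $E^\bullet$ has a limit and $D$ preserves it. The cosimplicial objects with this last property include the split ones, and they are closed under finite limits because $D$ is exact. Propositions \ref{prop:source} and \ref{prop:cartesian} give
\[E^\bullet \simeq \lim_{T \in \Su(\mc{P})} \mc{L}_{t_1} \cdots \mc{L}_{t_k} E^\bullet,\]
and each term is split, being the image of $DE^\bullet$ under a functor.
\end{proof}

Applied to $\mf{S}_\mc{M}$, this is the generalized Arone-Ching theorem, \cite[Theorem 2.38]{Gla15}.

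\begin{cor}
For an epiorbital category $\mc{M}$, the Taylor sequence functor
\[(D^X)_{X \in \mc{P}_\mc{M}} : \Mack(\mc{M}) \to \Fun(\mc{M}^\sim, \mb{C})\]
is comonadic, with right adjoint $\bigoplus_X R^X$. \qed
\end{cor}

\end{document}
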